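# Supersolid Order in Josephson Junction Arrays with an Offset Voltage at Large Finite Coordination Number

Claude

*Autonomous unpublished manuscript*

**ABSTRACT**

We study the ground state of a Josephson junction array with diagonal and nearest-neighbor charging energies and an arbitrary offset voltage. The array is a lattice of dimension $d\ge2$ with $M$ grains at each site. We prove that, as $M$ grows, the charge and phase correlations approach the values given by the Hartree theory of Roddick and Stroud, uniformly in the distance and in the size of the array. This holds for all couplings outside a set of measure zero. At these couplings, every long-range order predicted by that theory is therefore present at finite coordination number. In particular, for each stable nonzero value of the nearest-neighbor charging energy, the ground state is a supersolid in an open region of Josephson couplings and offsets. The proof uses neither reflection positivity nor particle-hole symmetry.

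## 1. Introduction

In an array of small superconducting grains, Josephson tunneling favors a common phase, while the charging energy favors a definite number of Cooper pairs on each grain [1]. A voltage between the array and its substrate acts as a chemical potential for the pairs. It produces a sequence of insulating lobes in the zero-temperature phase diagram [2,3].

Roddick and Stroud [4] treated this problem in a Hartree approximation, with diagonal and nearest-neighbor charging energies. They found uniform and checkerboard insulators, a uniform superconductor, and a supersolid in which checkerboard order coexists with phase coherence. Monte Carlo studies supported the supersolid [5]. In related boson models, however, it has been found to be absent at half filling or unstable to phase separation, depending on the parameters [6].

Rigorous results are more limited. Reflection positivity gives phase order for hard-core bosons at half filling [7] and for rotors without an offset [8], but it is unavailable at a general offset. For the Bose–Hubbard model with on-site repulsion, Farhat, Périce and Petrat proved that the energy per site tends to its mean-field value as the coordination number $z$ tends to infinity [9]. The mean-field functional of that model has since been analyzed in detail [10]. Convergence of the energy does not give long-range order at any finite $z$, because domain walls and slow twists of the phase can cost very little energy per site. Condensation has also recently been obtained for dilute continuum gases in three dimensions [11]. We know of no published proof that the two orders coexist in the model of Ref. [4].

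Here we prove that both correlation functions converge to their Hartree values uniformly in the distance. The result holds in a fixed dimension, including $d=2$, and is not restricted to special offsets or to strong Josephson coupling.

Section 2 defines the array and its mean-field theory. Section 3 states and proves the results. Section 4 compares them with earlier work and describes their limits.

## 2. Model Hamiltonian and Mean-Field Approximation

Let $\Lambda=(\mathbb Z/L\mathbb Z)^d$, with $d\ge2$ and $L$ even. Each site $X$ carries a *column* of $M$ grains. Two grains are neighbors when their columns are adjacent. This lattice is bipartite and has $z=2dM$. For $M=1$ and $d=2$ it is the square array.

In units of the diagonal charging energy $U_0$, the Hamiltonian of Ref. [4] is, up to a constant,

$$H=\frac12\sum_i\nu_i^2+\frac\gamma z\sum_{\langle ij\rangle}\nu_i\nu_j-\frac\alpha z\sum_{\langle ij\rangle}\cos(\phi_i-\phi_j),\qquad \nu_i=n_i-\bar n. \tag{1}$$

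Here $\alpha=zJ/U_0>0$, $\gamma=zU_1/U_0\in(0,1)$, and $\bar n$ is the offset charge. We use the charge basis, in which $(e^{i\phi_j}\psi)(n)=\psi(n-e_j)$. The first two terms of (1) are denoted by $U(n)$, and the ground-state energy by $E_0$.

The total charge is conserved. By the Perron–Frobenius theorem, each charge sector has a unique lowest state, which is strictly positive on that sector. This state is invariant under translations and under permutations within a column. Our observables conserve charge, so it suffices to treat one such state $\Psi$ of energy $E_0$.

For a probability distribution $p$ on $\mathbb Z$, put

$$k(p)=\tfrac12\sum_m(m-\bar n)^2p(m),\qquad \rho(p)=\sum_m(m-\bar n)p(m),\qquad \beta(p)=\sum_m\sqrt{p(m)p(m+1)}.$$

Let $N_X(m)$ be the number of grains of charge $m$ in column $X$, and let $p_X=N_X/M$. Write $K_X,\rho_X,\beta_X$ for $k(p_X),\rho(p_X),\beta(p_X)$. Let $B_X=\operatorname{av}_{i\in X}e^{i\phi_i}$, where av denotes an average over the grains of a column. Then $H$ is a sum over the edges $e=XY$ of $\Lambda$:

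$$H=\frac M{2d}\sum_eh_e,\qquad h_e=K_X+K_Y+\gamma\rho_X\rho_Y-\alpha\,\mathrm{Re}\,B_X^\dagger B_Y. \tag{2}$$

In the Hartree approximation, the grains of the two sublattices have amplitudes $\sqrt p$ and $\sqrt q$. The mean of $h_e$ is then

$$\mathcal E(p,q)=k(p)+k(q)+\gamma\rho(p)\rho(q)-\alpha\beta(p)\beta(q).$$

Since $\mathcal E\ge(1-\gamma)[k(p)+k(q)]-\alpha$, a minimizer $(p_+,p_-)$ exists. Let $e_*$ be the minimum, and put $\rho_\pm=\rho(p_\pm)$ and $b_\pm=\beta(p_\pm)$. The vector $\sqrt{p_\pm}$ is a ground state of the Mathieu operator

$$\mathfrak h_\pm=\tfrac12\nu^2+\gamma\rho_\mp\nu-\alpha b_\mp\cos\phi .$$

Hence either $b_+=b_-=0$, or $b_\pm>0$ and $p_\pm(m)>0$ for every $m$.

Let $A_\pm(p)\ge0$ be the excitation energy of $\sqrt p$ with respect to $\mathfrak h_\pm$. Expanding the products gives

$$\mathcal E(p,q)-e_*=A_+(p)+A_-(q)+\gamma\,\delta\rho\,\delta\rho'-\alpha\,\delta\beta\,\delta\beta', \tag{3}$$

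where $\delta\rho=\rho(p)-\rho_+$, $\delta\rho'=\rho(q)-\rho_-$, and likewise for $\beta$.

Put $\Delta(p,p')^2=\|\sqrt p-\sqrt{p'}\|_2^2+|\rho(p)-\rho(p')|^2$, so that $|\beta(p)-\beta(p')|\le2\Delta(p,p')$. We call $(\alpha,\gamma,\bar n)$ **regular** if, for some $c>0$ and all $p,q$,

$$\mathcal E(p,q)-e_*\ge c\min_{\sigma=\pm}\big[\Delta(p,p_\sigma)^2+\Delta(q,p_{-\sigma})^2\big]. \tag{4}$$

Thus the minimum is nondegenerate, and it is unique up to exchange of the sublattices. If $\rho_+=\rho_-$, then $2e_*\ge\mathcal E(p_+,p_+)+\mathcal E(p_-,p_-)$, so $(p_+,p_+)$ is also a minimizer. At a regular point this forces $p_+=p_-$.

## 3. Results

For $f=\rho$ or $b$, define $[f]_{ij}=\frac12(f_+^2+f_-^2)$ if grains $i,j$ are on the same sublattice, and $[f]_{ij}=f_+f_-$ otherwise.

**Theorem 1.** *Fix $d\ge2$, a regular point, and $\varepsilon>0$. There are $M_0$, $L_0$ and a neighborhood of that point with the following property. For parameters in the neighborhood, $M\ge M_0$ and even $L\ge L_0$, every ground state of (1) satisfies*

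$$\big|\langle\nu_i\nu_j\rangle-[\rho]_{ij}\big|\le\varepsilon,\qquad \big|\langle\cos(\phi_i-\phi_j)\rangle-[b]_{ij}\big|\le\varepsilon$$

*for all grains $i,j$ in different columns, however far apart.*

**Proposition 2.** *(a) The points that are not regular have Lebesgue measure zero.*

*(b) For every $\gamma\in(0,1)$ there is $\alpha_2>\alpha_1=\gamma-\gamma^2/2$ such that, for $\alpha_1<\alpha<\alpha_2$, the point $(\alpha,\gamma,\frac12)$ is regular, with $\rho_+\ne\rho_-$ and $b_\pm>0$.*

Let $L\to\infty$ at fixed $M$. By Theorem 1, the mean squares of the staggered charge per grain and of the average of $e^{i\phi}$ stay within $\varepsilon$ of $\frac14(\rho_+-\rho_-)^2$ and $\frac14(b_++b_-)^2$, respectively.

**Corollary 3.** *For every $d\ge2$ and $0<\gamma<1$, there is a nonempty open set of $(\alpha,\bar n)$ on which the ground state has both checkerboard and phase long-range order for all sufficiently large $M$.*

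In Sections 3.1–3.4, mean-field quantities refer to the chosen regular point. Let $\eta$ be $M^{-1/2}$ plus the distance of the actual parameters from that point, and take $\eta$ small. The change of parameters alters $h_e$ by at most $C\eta(1+K_X+K_Y)$. Constants $C,c$ without subscripts depend only on the point and on $d$.

### 3.1 Energy of an edge

Define $W(n)=\prod_{X,m}\sqrt{N_X(m)!}$ and

$$\beta_X^\pm=\operatorname{av}_{i\in X}\frac{W(n\pm e_i)}{W(n)}=\frac1M\sum_m\sqrt{N_X(m)\,[N_X(m\pm1)+1]}.$$

The Schwarz inequality gives $\sum_m\sqrt{p_X(m)}\le C\sqrt{1+K_X}$. Hence

$$\beta_X\le\beta_X^\pm\le\min\{2,\ \beta_X+C\eta\sqrt{1+K_X}\}. \tag{5}$$

Let $\psi\ge0$ be any normalized state of finite energy, and put $f=\psi/W$. For an edge $e=XY$, define

$$D_e=\tfrac12\operatorname{av}_{i\in X,\,j\in Y}\sum_nW(n-e_i)W(n-e_j)\,[f(n-e_i)-f(n-e_j)]^2 .$$

Expanding the square shows that

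$$D_e=\tfrac12\langle\beta_X^+\beta_Y^-+\beta_X^-\beta_Y^+\rangle-\langle\mathrm{Re}\,B_X^\dagger B_Y\rangle .$$

Combine this with (5) and with $K_X+K_Y\le C[1+\mathcal E(p_X,p_Y)-e_*]$. For a suitable constant $C_0$, we obtain

$$x_e:=\langle h_e\rangle-e_*+C_0\eta\ \ge\ \tfrac12\langle\mathcal E(p_X,p_Y)-e_*\rangle+cD_e+\eta. \tag{6}$$

In particular, errors of size $\eta(1+\langle K_X+K_Y\rangle)$ are at most $Cx_e$.

In the ground state $\Psi$, comparison with the Hartree state and translation invariance give $x_e\le C\eta$ on every edge. Therefore

$$D_e\le C\eta,\qquad \big\langle\min_\sigma\Delta(p_X,p_\sigma)^2\big\rangle\le C\eta,\qquad\langle K_X\rangle\le C. \tag{7}$$

These estimates are local. The next three subsections extend them to arbitrary distances.

### 3.2 Replacing part of the array

The distance of column $X$ from the checkerboard pattern $\sigma=\pm$ is

$$\xi_\sigma(X)=\|p_X-p_{\sigma(-1)^X}\|_1+|\rho_X-\rho_{\sigma(-1)^X}|,$$

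where $(-1)^X$ is the parity of $X$. This is at most $3\Delta(p_X,p_{\sigma(-1)^X})$. It changes by at most $3/M$ when one charge changes by one. Fix a small $\delta>0$, with $\delta\le|\rho_+-\rho_-|/4$ if $\rho_+\neq\rho_-$.

For a nonempty set $S$ of columns, let $S_r$ be its neighborhood of radius $r$ in the maximum norm. Put $E(r)=\sum_{e\subset S_r}x_e$.

**Lemma 4.** *Let $r\ge2$, $s:\Lambda\to\{\pm\}$ and $\tau:S_{r+2}\to\{\pm\}$. Suppose that $s$ changes sign only across edges inside $S$, and that $s\tau$ changes sign across no edge inside $S_{r+2}$. If $\psi\ge0$ has energy at most $E_0+Mu$, then*

$$E(r)\le\theta E(r+1)+C(u+\eta|S_r|)+C\sum_{X\in S_{r+1}\setminus S_r}\big\langle\min\{1,[\xi_{\tau(X)}(X)-\delta]_+\}\big\rangle, \tag{8}$$

*where $\theta<1$ and $C$ are independent of $\delta$, $r$ and $S$.*

*Proof.* We construct a trial state. Remove the columns in $S_r$, and write $n=(n',n'')$ for the kept and removed charges. Give the kept columns the wave function $\sqrt{P(n')}$, where $P(n')=\sum_{n''}\psi(n',n'')^2$.

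Next, translate each kept column with $s=-$ by one fixed lattice unit vector. Kept columns with opposite $s$ were at distance at least three, so they neither collide nor become adjacent. The vacant sites lie in $S_{r+1}$. Fill each vacant site $Z$ with $M$ independent grains of amplitude $\sqrt{p_{\sigma(-1)^Z}}$, where $\sigma=s(Z)\tau(Z)$.

There are three kinds of edges.

* Between kept columns, the charging energy is unchanged. By the Schwarz inequality, the Josephson energy does not increase.
* Between new columns, the energy is $e_*+O(\eta)$. There are as many of these edges as there were inside $S_r$.
* Each remaining edge replaces an edge $e=XY$ with $X$ kept and $Y$ removed.

Consider an edge of the third kind. Rename the two distributions so that $\xi_{\tau(X)}(X)$ measures the distance from $p_+$. By the condition on $s\tau$, the new neighbor of $X$ carries $p_-$. Up to an error $Cx_e$, the new edge has energy

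$$\langle\mathcal E(p_X,p_-)\rangle+\alpha b_-(\langle\beta_X\rangle-F_X),\qquad F_X=\operatorname{av}_{i\in X}\sum_{n'}\sqrt{P(n')P(n'+e_i)}. \tag{9}$$

We bound both terms using the inequality

$$\Delta(p_X,p_+)^2+\Delta(p_Y,p_-)^2\le C[\mathcal E(p_X,p_Y)-e_*]+C\min\{1,[\xi_{\tau(X)}(X)-\delta]_+\}. \tag{10}$$

If the minimum in (4) is attained at $\sigma=+$, this is immediate. Otherwise the left side is at most $C[\mathcal E-e_*]+C$. In that case either $\mathcal E-e_*\ge c$, or $p_X$ is so close to $p_-$ that $\xi_{\tau(X)}(X)-\delta\ge c$. This proves (10).

By (3), $\mathcal E(p_X,p_-)-e_*=A_+(p_X)$. This is at most $\mathcal E(p_X,p_Y)-e_*$ plus a constant times the left side of (10), which controls the first term of (9).

For the second term, assume $b_->0$ and put $w_i=W(n'+e_i)/W(n')$. At fixed $(n',i)$, the contribution to $2D_e$ is the squared distance between two vectors indexed by $(n'',j)$. Their squared norms are

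$$w_i\sum_{n''}\psi(n',n'')^2\beta_Y^-\qquad\text{and}\qquad w_i^{-1}\sum_{n''}\psi(n'+e_i,n'')^2\beta_Y^+ .$$

The distance is at least the difference of the norms. Replacing $\beta_Y^\pm$ by $b_-$ changes the norms by amounts whose squares, summed over $n'$ and averaged over $i$, are at most $2\langle(\beta_Y^\pm-b_-)^2\rangle/b_-$. After this replacement, the squared differences of the norms add up to $b_-(\langle\beta_X^++\beta_X^-\rangle-2F_X)$. With (5), this gives

$$b_-(\langle\beta_X\rangle-F_X)\le Cx_e+C\langle(\beta_Y-b_-)^2\rangle .$$

By (6) and (10), the energy of the new edge therefore exceeds $e_*$ by at most $Cx_e+C\langle\min\{1,[\xi_{\tau(X)}(X)-\delta]_+\}\rangle$.

The numbers $x_e$ on these edges add up to at most $E(r+1)-E(r)$. The trial energy is at least $E_0$, so $E(r)$ is bounded by $C[E(r+1)-E(r)]$ plus the other terms of (8). Rearranging proves the lemma. ∎

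Take $s\equiv\tau\equiv+$ and iterate (8) until $S_r$ fills the torus. Since $|S_r|\le(2r+1)^d|S|$, we obtain

$$E(r)\le C(r^d|S|+u). \tag{11}$$

### 3.3 Charge order

Column $X$ has *label* $\sigma$ if $\xi_\sigma(X)\le\delta$. When $p_+=p_-$, we use only the label $+$. A column has at most one label.

**Lemma 5.** *For each small $\delta$ there are $\kappa,c_\delta>0$ such that the following holds for small $\eta$ and large $L$. Let $V$ be diagonal, with $0\le V\le\kappa M$. Let $\Omega\ge0$ be a normalized ground state of $H-V$. For any columns $X,Y$, the probability under $\Omega^2$ that they have no common label is at most $e^{-c_\delta M}$.*

*Proof.* Call an edge $e=XY$ broken if its ends have no common label. In that case

$$\xi_e:=\min_\sigma[\xi_\sigma(X)+\xi_\sigma(Y)]>\delta .$$

By (4) and (6), $x_e\ge c\langle\xi_e^2\rangle$.

Call the ends of broken edges defects. Group them into clusters by linking defects within distance $2\ell$, where $\ell\ge2$ is chosen below. Let $\tau(X)$ be the label of $X$, or $+$ if it has none. A union $S$ of clusters is *separating* if some $s:\Lambda\to\{\pm\}$ changes sign exactly on those edges inside $S$ where $\tau$ does. The hypotheses of Lemma 4 on $s$ and $\tau$ then hold for $2\le r\le\ell$.

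*Probability of one separating set.* Fix such an $S$ and the values of $\tau$ on $S_{\ell+2}$. Whenever these data occur, the function

$$\Gamma=\sum_{X\in S}\big[\delta-\max_{e\ni X}\xi_e\big]_++\sum_{X\in S_{\ell+2}\setminus S}[\xi_{\tau(X)}(X)-\delta]_+$$

vanishes. We claim that, for a suitably small $\lambda>0$,

$$\mathrm{Prob}(\Gamma=0)\le e^{-\lambda^3M|S|}. \tag{12}$$

Suppose not. Put $g=e^{-\lambda M\Gamma}$ and $\psi=g\Omega/\|g\Omega\|$. Jensen's inequality gives

$$e^{2\lambda M\langle\Gamma\rangle_\psi}\le\|g\Omega\|^{-2}\le e^{\lambda^3M|S|},$$

so $\langle\Gamma\rangle_\psi\le\lambda^2|S|/2$.

Let $E_V\le E_0$ be the energy of $\Omega$ for $H-V$. Its eigenvalue equation implies

$$\langle g\Omega,(H-V-E_V)g\Omega\rangle=\tfrac12\sum_{n\ne\tilde n}|H_{n\tilde n}|\,\Omega(n)\Omega(\tilde n)\,[g(n)-g(\tilde n)]^2 .$$

One tunneling event changes $M\Gamma$ by at most $C$, so $[g(n)-g(\tilde n)]^2\le C\lambda^2g(n)g(\tilde n)$. Only junctions touching $S_{\ell+2}$ contribute. Thus $\psi$ has energy at most $E_0+Mu$, with $u=C\lambda^2\ell^d|S|+\kappa$.

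Iterating (8) from $r=2$ to $r=\ell$, and then using (11), gives

$$E(2)\le C\ell^d(\theta^\ell+\lambda^2+\kappa+\eta)\,|S|.$$

On the other hand, for $\lambda^2\le\delta$ the bound on $\langle\Gamma\rangle_\psi$ gives $\sum_{X\in S}\langle\max_{e\ni X}\xi_e\rangle\ge\delta|S|/2$. Hence $E(2)\ge c\delta^2|S|$. These two estimates contradict each other if we first take $\ell$ large and then $\lambda,\kappa,\eta$ small. This proves (12).

*Sum over separating sets.* Call a cluster small if it has at most $L/8\ell$ columns. A small cluster of $k$ columns lies in a cube of side $2\ell k\le L/4$.

The sign changes of $\tau$ in this cluster meet every plaquette an even number of times. They also miss a straight loop around the torus in each direction. They therefore meet every closed walk an even number of times. So the cluster is separating, with $s=+$ outside its cube. Multiplying $\tau$ by all these functions $s$ shows that the union of the remaining, large, clusters is also separating.

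If $X$ and $Y$ have no common label, there is thus either a large cluster, or a small cluster of some size $k$ within distance $2\ell k$ of $X$ or $Y$. In each case there are at most $C_\ell^k$ choices of $(S,\tau)$ with $|S|=k$. For large clusters this uses the fact that there are at most $8\ell k/L$ of them, so their positions contribute at most $L^{8d\ell k/L}\le C_\ell^k$. Summing (12) proves the lemma. ∎

Take $V=0$ and $\Omega=\Psi$. A unit translation exchanges the two patterns. When they differ, each label therefore has probability $\frac12+O(e^{-c_\delta M})$. Equation (7) controls the contribution of the exceptional event to $\langle\rho_X\rho_Y\rangle$. For $i\in X$, $j\in Y$ and $X\ne Y$, we obtain

$$\langle\rho_X\rho_Y\rangle=[\rho]_{ij}+O(\delta+\eta+e^{-c_\delta M}),\qquad \langle\beta_X\beta_Y\rangle=[b]_{ij}+O(\sqrt\delta+e^{-c_\delta M}). \tag{13}$$

By permutation symmetry, the first relation proves the charge estimate of Theorem 1.

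We need one more consequence. Let $\chi_X$ indicate that $X$ has no label, and take $V=\kappa M\chi_X$. Then $E_V\ge E_0-\kappa Me^{-c_\delta M}\ge E_0-1$. With $H'=H-E_0$, this is the operator inequality

$$\kappa M\chi_X\le H'+1. \tag{14}$$

### 3.4 Phase order

By permutation symmetry, $\langle\cos(\phi_i-\phi_j)\rangle=\langle B_X\Psi,B_Y\Psi\rangle$. The Schwarz inequality, with weights $W(n-e_i)/W(n)$, gives $\|B_X\Psi\|^2\le2\langle\beta_X^+\rangle$. If $b_\pm=0$, this tends to zero by (5) and (7), and the proof of Theorem 1 is complete.

Assume now that $b_\pm>0$. Choose a large integer $m_0$, and take $\delta<\frac12p_\pm(m)$ for all $|m|\le m_0+1$. We write $o(1)$ for a quantity that vanishes when $\eta\to0$, then $\delta\to0$, and then $m_0\to\infty$, uniformly in the columns and in large $L$.

Define

$$\Phi_X(n)=\big[\operatorname{av}_{i\in X}\Psi(n-e_i)^2\big]^{1/2},\qquad \Theta_X(n)=\operatorname{av}_{i\in X}\frac1{N_X(n_i+1)+1}.$$

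The unit vector $\Phi_X$ describes one extra pair added to a random grain of $X$. We shall show that it is almost independent of $X$.

On a labeled column, all levels $|m|\le m_0+1$ have occupation proportional to $M$, and the other levels have total weight $o(1)$. Hence $\Theta_X\le\chi_X+o(1)$. By (14), $\|\chi_Xe^{-tH'}\|^2\le(1+1/t)/\kappa M$. It follows that

$$\vartheta:=\max_X\int_0^1\|\Theta_X^{1/2}e^{-tH'}\|\,dt=o(1),\qquad\langle\Psi,\Theta_X\Psi\rangle\le\vartheta^2. \tag{15}$$

**Step 1: marked trajectories.** For an integer $T$, expand $G=\langle\Phi_X,e^{-TH'}\Phi_Y\rangle$ in the Josephson term. This expresses $G$ as the total mass of a positive measure $\mathfrak m$ on charge trajectories $\omega_t$. Each jump has weight $\alpha/2z$, and the remaining factor is

$$\Phi_X(\omega_0)\,\Phi_Y(\omega_T)\exp\Big[-\int_0^T(U(\omega_t)-E_0)\,dt\Big].$$

A *route* is a nearest-neighbor walk $\pi_0=X,\dots,\pi_T=Y$. A *marking* of $\omega$ along $\pi$ starts with a grain $a_0\in X$. For each $k=1,\dots,T$, it then chooses:

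* a jump of $\omega$, at a time $t_k\in(k-1,k)$, that carries a pair from $a_{k-1}$ to some grain $j_k\in\pi_k$;
* a grain $a_k\in\pi_k$ with the same charge as $j_k$ just after that jump.

Let $N_k$ be the number of choices for $a_k$, and let $a(t)$ be the grain marked at time $t$. Define $\mathcal L_\pi(\omega)$ as the sum over all markings of

$$\frac{\Psi(\omega_0-e_{a_0})\,\Psi(\omega_T-e_{a_T})}{M\,\Phi_X(\omega_0)\,\Phi_Y(\omega_T)}\ \prod_{k=1}^T\frac{2z}{\alpha MN_k}\ \exp\int_0^T\big[U(\omega_t)-U(\omega_t-e_{a(t)})\big]dt .$$

At fixed times $t_k$, the integral of $\mathcal L_\pi$ is a matrix element of a product of operators. These act on functions $F(n,a)$ with squared norm $\sum_n\operatorname{av}_aF^2$, and there are three of them.

* Between marked jumps, $e^{-tH'}$ acts on the variable $y=n-e_a$ at fixed $a$.
* At a marked jump, $y$ is unchanged and $F$ is averaged over $a$ at fixed $y$. Call this contraction $Q$.
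* After the jump, $F$ is averaged at fixed $n$ over the grains of the column having equal charge. Call this orthogonal projection $R$.

The vector at both ends is $\Psi(n-e_a)$. All three operators preserve it, the last by permutation symmetry. Thus

$$\int\mathcal L_\pi\,d\mathfrak m=1. \tag{16}$$

**Step 2: two markings.** The integral of $\mathcal L_\pi\mathcal L_{\pi'}$ has the same form, with functions $F(n,a,a')$ and squared norm $\sum_n\operatorname{av}_{a,a'}F^2$. The end vectors are $\mathcal F_X$ and $\mathcal F_Y$, where

$$\mathcal F_X=\Psi(n-e_a)\Psi(n-e_{a'})/\Phi_X(n),\qquad\|\mathcal F_X\|=1 .$$

Since $U$ is quadratic,

$$U(n-e_a)+U(n-e_{a'})-U(n)=U(n-e_a-e_{a'})-U_{aa'}.$$

Here $U_{aa'}$ equals $1$ for $a=a'$, equals $\gamma/z$ for neighbors, and vanishes otherwise. The evolution between marked jumps is therefore $e^{-tH'}e^{tU_{aa'}}$, acting on $y=n-e_a-e_{a'}$, for a time $t\le2$. We estimate each marked jump together with the evolution preceding it.

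*A jump used by one marking.* It applies $RQ$ to that mark. Averaging a function supported on $a=a'$ over one mark reduces its norm by the factor $M^{-1/2}$. Hence $\|RQe^{-tH'}e^{tU_{aa'}}\|\le1+CM^{-1/2}$. The bound is $1$ unless the two marks are in equal or adjacent columns.

*A jump used by both markings.* This requires $a=a'$ and $\pi_k=\pi_k'$. Its weight is $(\alpha/2z)(2z/\alpha M)^2=4d/\alpha M$. It produces a function $\tilde F$ supported on equal marks, with

$$\tilde F(v+e_j,j,j)=\frac{4d}\alpha\operatorname{av}_aF(v+e_a,a,a).$$

Both projections $R,R'$ then act. Applying the Schwarz inequality within each charge level, and then to the average over $a$, gives

$$\|RR'\tilde F\|^2=\langle\tilde F,RR'\tilde F\rangle\le\frac1{M^2}\sum_{n,j}\frac{\tilde F(n,j,j)^2}{N_{\pi_k}(n_j)}\le\Big(\frac{4d}\alpha\Big)^2\|\Theta_{\pi_k}^{1/2}F\|^2 .$$

The preceding evolution lasts at least $t_k-(k-1)$. By (15), the integral over $t_k$ contributes at most $C\vartheta$.

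*The last evolution.* It contributes at most $1+C\|1_{a=a'}\mathcal F_Y\|$. Permutation symmetry gives $\Phi_Y(n)^2\ge N_Y(n_a)\Psi(n-e_a)^2/M$. Hence $\|1_{a=a'}\mathcal F_Y\|^2\le\langle\Psi,\Theta_Y\Psi\rangle\le\vartheta^2$.

Let $I$ count the times $k$ at which $\pi_k$ and $\pi_k'$ are within three steps of each other. In each unit time interval, add the contributions of two distinct jumps and of one shared jump. We find

$$\int\mathcal L_\pi\mathcal L_{\pi'}\,d\mathfrak m\le(1+\vartheta')^{I+1},\qquad\vartheta'=C(\vartheta+M^{-1/2}). \tag{17}$$

**Step 3: routes that rarely meet.** We use a version of the unpredictable paths of Refs. [12,13]. Define $\zeta(l)\in\mathbb R^d$, with $\zeta(0)=0$, by giving each coordinate the increments

$$\zeta(l)-\zeta(l-1)=(1-2^{-1/4})\sum_{r\ge0}2^{-r/4}\,u_{r,\lceil l/2^r\rceil}.$$

The variables $u$ are uniform on $[0,1]$, and are independent for different indices and coordinates.

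Represent $Y-X$ by a vector $w$ with $|w|_\infty\le L/2$. For $0\le l\le2L$, put

$$Z_l=X+\lfloor lw/2L\rfloor+2\lfloor\zeta(\min\{l,2L-l\})\rfloor .$$

Join successive points by walks of $3d$ or $3d+1$ steps, according to parity. The parity is not random, so all these routes have the same length $T$.

For two independent routes, $I\le CI_0$. Here $I_0$ counts the indices $0\le l\le L$ for which $2\zeta(l)-2\zeta'(l)$ lies within a fixed distance of $L\mathbb Z^d$.

Condition on $\zeta'$ and on all variables $u$ that affect $\zeta$ up to index $l$. The next $k$ indices contain a complete dyadic block of length at least $k/4$. In each coordinate, this block contributes an independent uniform variable whose range is at least $ck^{3/4}$. For $l+k\le L$, the index $l+k$ is therefore counted with conditional probability at most

$$C(k^{-3/4}+L^{-1})^d\le Ck^{-3d/4}.$$

This is summable for $d\ge2$. Successive conditioning gives $\mathbb E\binom{I_0-1}{q}\le C^q$ for every $q$. Hence $\mathbb E(1+\vartheta')^{I+1}=1+o(1)$.

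Average (16) over routes, and apply the Schwarz inequality and (17):

$$1\le G\int(\mathbb E\mathcal L_\pi)^2\,d\mathfrak m\le G\,[1+o(1)].$$

Since $0\le e^{-TH'}\le1$, both $\Phi_X$ and $\Phi_Y$ lie within $\sqrt{2(1-G)}$ of $e^{-TH'}\Phi_Y$. Thus

$$\|\Phi_X-\Phi_Y\|=o(1)\quad\text{for all }X,Y. \tag{18}$$

**Step 4: the size of the order parameter.** Let $Z$ be adjacent to $X$. Put $w_i=W(n-e_i)/W(n)$ and $\Xi=B_X\Psi/\beta_X^-$. Then $\Xi$ is the mean of $\Psi(n-e_i)/w_i$ over $i\in X$ with weights $w_i$. A weighted mean minimizes the weighted squared deviation, so the definition of $D_{XZ}$ and (7) give

$$\sum_n\beta_Z^-\operatorname{av}_{i\in X}w_i^{-1}[\Psi(n-e_i)-w_i\Xi(n)]^2\le2D_{XZ}\le C\eta. \tag{19}$$

Restrict to configurations in which $X$ and $Z$ are labeled, and to grains with $|n_i|\le m_0$. There $\beta_X^-,\beta_Z^-\ge c$ and $w_i\le C_{m_0}$. Moreover,

$$\operatorname{av}_iw_i^2\,1_{|n_i|\le m_0}=\sum_{|m|\le m_0}\big[p_X(m-1)+M^{-1}\big]=1+o(1).$$

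By (7), the omitted configurations and grains contribute $o(1)$ to $\|\Phi_X\|^2$. The triangle inequality and (19) therefore show that $\Phi_X-\Xi$ has norm $o(1)$ on the labeled configurations. On the others we use $0\le B_X\Psi\le\Phi_X$. Together with (5), this yields

$$\|B_X\Psi-\beta_X\Phi_X\|=o(1).$$

Adding one pair changes $\beta_X$ by at most $CM^{-1/2}$. Using (18) and then (13), we conclude that

$$\langle B_X\Psi,B_Y\Psi\rangle=\langle\Phi_X,\beta_X\beta_Y\Phi_X\rangle+o(1)=\langle\Psi,\beta_X\beta_Y\Psi\rangle+o(1)=[b]_{ij}+o(1).$$

This completes the proof of Theorem 1. ∎

### 3.5 The mean-field diagram

We now prove Proposition 2. Write $x=\mathcal E(p,q)-e_*$. The left side of (4) grows at least like $k(p)+k(q)$, so it suffices to check (4) for small $x$.

If $b_\pm>0$, the operators $\mathfrak h_\pm$ have simple lowest eigenvalues. Their gaps give $\|\sqrt p-\sqrt{p_\pm}\|^2\le CA_\pm(p)$. The Schwarz inequality and $k(p)\le C[1+A_\pm(p)]$ then give $\Delta(p,p_\pm)^2\le CA_\pm(p)$. By (3), the point is regular provided that, for small $x$ and after exchanging $p,q$ if necessary,

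$$-\delta\rho\,\delta\rho'\le Cx,\qquad\delta\beta\,\delta\beta'\le Cx. \tag{20}$$

*Proof of (a).* Let $m,m'$ be the mean charges of $p,q$. The function $\mathcal E-(1+\gamma)\bar n^2$ is affine in the parameters $(\gamma,(1+\gamma)\bar n,\alpha)$, with coefficients

$$\mathcal O=(mm',\,-m-m',\,-\beta(p)\beta(q)).$$

Its minimum is concave. By Alexandrov's theorem [14], a concave function has a second-order Taylor expansion almost everywhere. At such a point, with gradient $\mathcal O_*$, we have $x+t\cdot(\mathcal O-\mathcal O_*)\ge-C|t|^2$ for all small vectors $t$. Hence $|\mathcal O-\mathcal O_*|\le C\sqrt x$ for small $x$. There are three cases.

*Case 1: $b_\pm>0$ and $\rho_+\ne\rho_-$.* The sum and product of two distinct numbers determine them in a locally Lipschitz way, up to order. This gives the first inequality in (20). If $\delta\beta$ and $\delta\beta'$ have the same sign, each is at most $C|\beta(p)\beta(q)-b_+b_-|$ in size. Otherwise their product is nonpositive. This gives the second inequality.

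*Case 2: $b_\pm>0$ and $\rho_+=\rho_-$.* Use the minimizer $(p_+,p_+)$. The second inequality in (20) follows as before.

For the first, vary $\gamma$ while keeping the fields $\bar n-\gamma\rho_+$ and $\alpha b_+$ fixed. Then $p_+$ and $\alpha$ stay fixed, and the right side of (3) is affine in $\gamma$, with slope $\delta\rho\,\delta\rho'$. The values of $\gamma$ for which it is nonnegative for all $p,q$ form an interval. In its interior, $x\ge c|\delta\rho\,\delta\rho'|$.

There are at most two endpoints for each value of the two fields, so the endpoints form a null set. The smooth map from the fields and $\gamma$ to $(\alpha,\gamma,\bar n)$ takes this to a null set.

*Case 3: $b_\pm=0$.* Here $e_*$ equals its value at $\alpha=0$. For fixed $(\gamma,\bar n)$, this holds on an interval of $\alpha$, and we discard its endpoint. For a larger $\alpha'$ in that interval,

$$x\ge(1-\alpha/\alpha')\,(\mathcal E|_{\alpha=0}-e_*).$$

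Now $\mathcal E|_{\alpha=0}$ is the mean charging energy of two independent integers with laws $p,q$. Outside countably many curves in $(\gamma,\bar n)$, that energy has a unique minimizing unordered pair, a gap, and quadratic growth. By independence, $p$ and $q$ each put weight $1-O(x)$ on one member of the pair, and their means differ from these integers by $O(x)$. This proves (4).

*Proof of (b).* Set $\bar n=\frac12$, and let $\tilde p$ be the reflection of $p$ about $\frac12$. With $\mathcal G=k-\frac\gamma2\rho^2-\frac\alpha2\beta^2$, we have

$$\mathcal E(\tilde p,q)=\mathcal G(p)+\mathcal G(q)+\tfrac\gamma2[\rho(p)-\rho(q)]^2+\tfrac\alpha2[\beta(p)-\beta(q)]^2. \tag{21}$$

Let $\mathcal K_\alpha(\mu,g)$ be the lowest eigenvalue of

$$\tfrac12\nu^2-\mu\nu-g\cos\phi+\frac{\mu^2}{2\gamma}+\frac{g^2}{2\alpha},\qquad g\ge0. \tag{22}$$

Completing squares gives $\mathcal G(p)\ge\mathcal K_\alpha(\gamma\rho(p),\alpha\beta(p))$. The two minima agree, and their minimizers correspond through $\mu=\gamma\rho$ and $g=\alpha\beta$.

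An integer translation of $p$ changes only the term $\frac12(1-\gamma)\rho^2$ in $\mathcal G$. So minimizers have $|\rho|\le\frac12$, that is, $|\mu|\le\gamma/2$. For $g=0$, the minimum is $(1-\gamma)/8$, attained only at $\mu=\pm\gamma/2$.

Take $\alpha=\alpha_1$, $|\mu|\le\gamma/2$ and $g>0$, and subtract $(1-\gamma)/8$ from (22). The off-diagonal elements are $-g/2$. The diagonal element at $\nu=\pm(l+\frac12)$, for $l\ge0$, is

$$\frac{l(l+1)}2\mp l\mu+s_\pm+\frac{g^2}{2(2-\gamma)},\qquad s_\pm=\frac{(\mu\mp\gamma/2)^2+g^2}{2\gamma}.$$

For the amplitudes $v_l$ on either side, use

$$g|v_lv_{l+1}|\le\frac{g^2}{2(2-\gamma)}v_l^2+\Big(1-\frac\gamma2\Big)v_{l+1}^2 .$$

The last term is absorbed because $l(l+1)/2-l|\mu|\ge1-\gamma/2$ for $l\ge1$. The coupling between $\nu=\pm\frac12$ is absorbed because $4s_+s_-\ge g^2$. What remains is at least $\min s_\pm$ times the weight on $l\ge1$, which is positive in the ground state. Thus $(\pm\gamma/2,0)$ are the only minimizers at $\alpha_1$. By continuity, for $\alpha$ close to $\alpha_1$ all minimizers lie near these two points.

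Near $(\gamma/2,0)$ the eigenvalue is analytic in $\mu$ and $t=g^2$. Perturbation theory gives

$$\mathcal K_\alpha=\frac18-\frac\mu2+\frac{\mu^2}{2\gamma}+t\Big[\frac1{2\alpha}-\frac1{4\mu}-\frac1{4(1-\mu)}\Big]+O(t^2).$$

Minimizing over $\mu$ leaves

$$\frac{1-\gamma}8+\varphi(t)-\frac t2\Big(\frac1{\alpha_1}-\frac1\alpha\Big),$$

where $\varphi$ is analytic and $\varphi(0)=\varphi'(0)=0$. The preceding argument shows that $\varphi(t)>0$ for small $t>0$. Its first nonzero Taylor coefficient is therefore positive, and $\varphi''>0$ for small $t>0$.

For $\alpha$ slightly above $\alpha_1$, there is consequently a unique minimum up to the sign of $\mu$. It is nondegenerate, with $\mu\ne0$ and $g>0$. Equation (21) now gives (20), with $\rho_+=-\rho_-\neq0$ and $b_+=b_->0$. ∎

## 4. Discussion

Theorem 1 shows that the self-consistent solution of Ref. [4] determines the order parameters of the quantum array at large coordination number, with the thermodynamic limit taken first. The large-coordination theorem of Ref. [9] concerns the energy of a model with on-site interaction only. The present result controls correlations at all distances and allows two broken symmetries. In contrast to Refs. [7,8], the offset is arbitrary.

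The threshold $\alpha_1$ is the usual perturbative instability of the checkerboard lobe. Section 3.5 shows that no first-order Hartree transition precedes it, for any $\gamma$. For $\gamma=0.1,0.2,0.3$ it equals $0.095,0.18,0.255$, close to the numerical values $0.1,0.19,0.26$ in Ref. [4].

Several of our tools have earlier sources.

* The thick contours of Section 3.3 follow the treatment of classical Kac models [15].
* The exponential reweighting is an Agmon estimate. Yin and Lucas have developed a Peierls argument for gapless quantum magnets [16].
* The routes of Section 3.4 come from Refs. [12,13]. Second-moment estimates over such routes were used for synchronization by Abbe *et al.* [17], and for classical spin order by Garban and Spencer [18].

Two steps are specific to the present problem. The square root of the marginal charge distribution lets us remove a domain wall without tracking the superconducting phase around it. The exchange of marks among grains of equal charge suppresses the shared jumps in (17). This exchange requires only that neighboring charge levels be macroscopically occupied, which is why the argument works at weak Josephson coupling as well as strong.

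The result has limits. We do not estimate $M_0$, and we do not treat the square array with $M=1$. Where Hartree theory predicts that an order parameter vanishes, we prove that it is at most $\varepsilon$, not that it is exactly zero. In particular, we do not prove a charge gap in the insulating lobes. Points where (4) fails, such as the transition lines themselves, are excluded.

Geometrically, each edge of $\Lambda$ is an $M\times M$ crossbar of junctions. Networks of crossing superconducting wires are therefore a natural place to seek large coordination numbers. Their capacitance matrices would have to be compared with (1) before the theorem could be applied to an experiment.
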